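\documentclass[10pt,oneside]{amsart}
\usepackage[paper=a4paper,text={138mm,208mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Id}{Id}
\def\sp{\operatorname{sp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Short proofs of two obstructions to splitting a link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cha, Friedl and Powell gave two obstructions to splitting a link with few
crossing changes, one from covering links and one from the Alexander
polynomial. We give a short proof of each. The first comes from pulling the
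trace of the crossing changes back to a branched cover. The second comes from
expanding a determinant along one row.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{splitting number} $\sp(L)$ of a link $L$ in $S^3$, studied by
J.~Batson and C.~Seed~\cite{BS}, counts how many times distinct components must
pass through one another before they can all be placed in disjoint balls.
J.~C.~Cha, S.~Friedl and M.~Powell~\cite{CFP} computed it for links with at most
nine crossings, with the help of two theorems. The purpose of this note is to
simplify the proofs of both.

The first concerns covering links. If a component $L_i$ of $L$ is unknotted,
then the double cover of $S^3$ branched along $L_i$ is again $S^3$. The preimage
of the other components is the \emph{2-fold covering link} of $L$ with respect
to~$L_i$. We write $g_4$ for the smooth slice genus.

\begin{theorem}[{\cite[Theorem~1.1]{CFP}}]\label{thm:cover}
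Let $L$ have two components, both unknotted, and let $\sp(L)=2k+1$. Then each
2-fold covering link of $L$ is a knot with $g_4\le k$.
\end{theorem}

We also prove the general version, \cite[Theorem~3.2 and Corollary~3.3]{CFP},
as Theorem~\ref{thm:general} and Corollary~\ref{cor:surface}. The original
argument finds a band by cutting and glueing pictures, treats the remaining
crossing changes by Dehn surgery, and then assembles a surface from the pieces.
We obtain the surface in one step, as a preimage. Theorem~\ref{thm:cover} is then
the Riemann--Hurwitz formula, and the bands in the general version are the
saddles of the function $\operatorname{Re}(z^2)$.

The second theorem concerns the multivariable Alexander polynomial.

\begin{theorem}[{\cite[Theorem~1.2]{CFP}}]\label{thm:alex}
If a 2-component link $L$ has $\sp(L)=1$, then $\Delta_L(s,t)$ is a multiple of
$\Delta_L(s,1)\cdot\Delta_L(1,t)$.
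\end{theorem}

Here the saving is larger. A crossing change alters one relator of the link
group, and hence one row of the Alexander matrix. Expanding along that row gives
\[
E_1(L)\subset E_2(J\sqcup K)\subset\big(\Delta_J(s)\Delta_K(t)\big),
\]
where $J\sqcup K$ is the split union of the components and the $E_k$ are the
elementary ideals. This is the whole argument, apart from the Torres formula,
which is used as in \cite{CFP} to rewrite the two factors.

Three other proofs of Theorem~\ref{thm:alex} are known to us. The one in
\cite{CFP} uses two Mayer--Vietoris sequences, a torsion argument showing that a
certain map is injective, and the multiplicativity of orders. M.~Borodzik,
S.~Friedl and M.~Powell~\cite[Corollary~4.3]{BFP}, in a paper built on
Blanchfield forms and Reidemeister torsion, prove a stronger result which also
describes the quotient as a norm, up to units and factors $t_i-1$; see also
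A.~Kawauchi~\cite{Ka14}. We do not reprove that refinement. D.~Cimasoni,
A.~Conway and K.~Zacharova~\cite[Remark~3.6]{CCZ} outline a proof which first puts
$L$ in the form of a band clasping and then computes with a C-complex. The
proof below needs no exact sequences, duality, spanning surfaces or normal form.

The ideas we use have clear precedents. That a crossing change has a bounded
effect on a presentation of the Alexander module is the principle behind the
bounds of Y.~Nakanishi~\cite{Na81} and Kawauchi~\cite{Ka96}, and
\cite[Proposition~4.1]{CFP} already expresses the modules of the two links as
quotients of a common one. Our observation is that if one compares minors
instead of orders, then divisibility follows with no further work. On the
geometric side, traces of splitting sequences are used in \cite{BFP,CCZ,Li18},
branched covers along a component in \cite{Ko93,CK08}, and the Riemann--Hurwitz
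formula for surfaces bounded by periodic knots in \cite{Nk97,BI22}.

\subsection*{Organisation of the paper}

Section~\ref{sec:basic} fixes conventions and describes the trace of a splitting
sequence. The covering link results are proved in Section~\ref{sec:cover} and
the Alexander polynomial result in Section~\ref{sec:alex}. These two sections
are independent, and neither uses any result of~\cite{CFP}.

\section{Basic observations}\label{sec:basic}

Links are smooth, oriented and ordered. A link is \emph{split} if its components
lie in pairwise disjoint balls, one in each. A \emph{splitting sequence} is a
sequence of isotopies and crossing changes between distinct components which
ends at a split link, and $\sp(L)$ is the least number of crossing changes in a
splitting sequence for~$L$.

Each such crossing change preserves the knot types of the components and alters
one linking number by $\pm1$. For a 2-component link it follows that
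$\sp(L)\equiv\lk(L)\pmod 2$, and that $\sp(L)=1$ forces $\lk(L)=\pm1$.

Regard a splitting sequence for $L=L_1\cup\dots\cup L_m$ as a smooth motion with
time parameter $\tau\in I=[0,1]$. Each component $L_j$ moves by an isotopy, so it
sweeps out an embedded annulus $A_j\subset S^3\times I$ on which $\tau$ has no
critical points. These annuli meet transversally, in one point for each crossing
change.

We may keep any one component $L_i$ still. Indeed, extend its motion to an
ambient isotopy $h_\tau$ with $h_0=\Id$, and apply the diffeomorphism
$(x,\tau)\mapsto(h_\tau^{-1}(x),\tau)$. This preserves all of the properties
above and arranges that $A_i=L_i\times I$.

\section{Covering links}\label{sec:cover}

\subsection{Lifting a splitting sequence}

Fix a splitting sequence for $L=L_1\cup\dots\cup L_m$, and suppose that $L_i$ is
unknotted. Let $\alpha$ be the number of crossing changes which involve $L_i$,
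and $\beta$ the number which do not. Let $\widetilde L$ be the 2-fold covering
link with respect to $L_i$, with the lifted orientation.

Arrange that $A_i=L_i\times I$. Let $p\colon S^3\to S^3$ be the double cover
branched along $L_i$, and put
\[
P=p\times\Id\colon S^3\times I\to S^3\times I,\qquad
B_j=P^{-1}(A_j)\quad(j\ne i).
\]
At $\tau=0$ the $B_j$ together give $\widetilde L$. At $\tau=1$ the components
other than $L_i$ lie in disjoint balls which miss $L_i$, and each ball lifts to
two balls. So at $\tau=1$ the $B_j$ give the split link $\widetilde L'$ which
consists of two copies of $L_j$ for each $j\ne i$.

\begin{lemma}\label{lem:lift}
Each $B_j$ is a smooth oriented surface, and $P\colon B_j\to A_j$ is a double
cover branched at the points of $A_i\cap A_j$. The critical points of $\tau$ on
$B_j$ are the preimages of these points, and they are nondegenerate saddles.
\end{lemma}

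\begin{proof}
Away from $A_i$, the map $P$ is an ordinary double cover which
preserves~$\tau$. Near a point of $A_i\cap A_j$, take coordinates
$(w,u)\in\C\times\R$ on $S^3$ in which $L_i=\{w=0\}$ and $p(z,u)=(z^2,u)$. By
transversality $A_j$ is locally a graph $(u,\tau)=(f(w),g(w))$. Therefore $B_j$
is locally the graph
\[
(u,\tau)=\big(f(z^2),g(z^2)\big).
\]
This is smooth and maps to $A_j$ by $z\mapsto z^2$, so the orientation lifts.
Since $\tau$ has no critical points on $A_j$, we have $dg(0)\neq0$. Hence
$g(z^2)=g(0)+\operatorname{Re}(cz^2)+O(|z|^4)$ with $c\ne0$, which is a
nondegenerate saddle.
\end{proof}

The general covering link theorem can now be read off. An \emph{oriented band
move} is what \cite{CFP} calls an internal band sum. It is the change undergone
by the level sets of an oriented surface in $S^3\times I$ at a saddle.

\begin{theorem}\label{thm:general}
One can pass from $\widetilde L$ to the split link $\widetilde L'$ by $\alpha$
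oriented band moves and $2\beta$ crossing changes between distinct components.
\end{theorem}

\begin{proof}
Follow the level sets of $\bigcup_{j\neq i} B_j$. By Lemma~\ref{lem:lift} they
change by isotopy, except at $\alpha$ saddles and at the points where two of the
$B_j$ meet. Each of the $\beta$ crossing changes not involving $L_i$ gives two
such points. There $P$ is a local diffeomorphism which preserves $\tau$, so we
see a crossing change between lifts of two distinct components.
\end{proof}

\begin{corollary}\label{cor:surface}
The link $\widetilde L$ bounds a smooth oriented surface $F\subset D^4$, without
closed components, such that
\[
\chi(F)=2(m-1)-\alpha-4\beta-4\sum_{j\ne i}g_4(L_j).
\]
If some component $L_l$ with $l\ne i$ takes part in a crossing change with every
other component of $L$, then $F$ is connected.
\end{corollary}

\begin{proof}
By the Riemann--Hurwitz formula, $\sum_{j\ne i}\chi(B_j)=-\alpha$. Attach a
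4-ball to $S^3\times\{1\}$ and cap off the split link $\widetilde L'$ in it with
disjoint connected surfaces of minimal genus. This adds
$2\sum_{j\ne i}(1-2g_4(L_j))$ to the Euler characteristic. At each of the
$2\beta$ double points, replace two small transverse discs by an annulus,
respecting orientations. This subtracts $4\beta$ in total and gives~$F$.

Every component of $B_j$ maps onto $A_j$, and so reaches $\tau=0$. Thus $F$ has
no closed components. Under the last hypothesis $A_l$ contains a branch point,
so $B_l$ is connected. Moreover every component of every other $B_j$ meets
$B_l$, because $A_j$ meets $A_l$. Hence $F$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The linking number is odd, so $\widetilde L$ is a knot. Take a splitting
sequence with $2k+1$ crossing changes. The surface $F$ is a double cover of an
annulus, branched at $2k+1$ points and capped with two discs. It is connected
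with $\chi(F)=1-2k$, so it has genus~$k$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:cover} uses only the first sentence of Lemma~\ref{lem:lift}, and
no band moves. The other covering link obstructions,
\cite[Corollaries~3.5 and~3.6]{CFP}, are the case $m=\alpha=2$, $\beta=0$ of
Corollary~\ref{cor:surface} and the case $\alpha=0$ of Theorem~\ref{thm:general}.
\end{remark}

\subsection{An example of the lifting argument}

The $(2,2n)$ torus link consists of the unknots $\{w=0\}$ and $\{w=v^n\}$ in
$S^3\subset\C^2$. Its linking number is $n$, and changing alternate crossings of
the usual diagram splits it, so its splitting number is~$n$. Substituting
$w=z^2$ shows that the covering link is the $(2,n)$ torus link $\{z^2=v^n\}$.
For $n=2k+1$ this is a knot of slice genus $k$, so the bound in
Theorem~\ref{thm:cover} is attained for every~$k$.

\section{Alexander ideals}\label{sec:alex}

We first recall the classical definitions. Let $L$ have $m$ components, let
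$\Lambda=\Z[t_1^{\pm1},\dots,t_m^{\pm1}]$, and let $\phi$ be the abelianisation of
the link group, sending a meridian of the $i$th component to~$t_i$. A
presentation of the group with generators $x_1,\dots,x_n$ has an \emph{Alexander
matrix}, in which each relator $r$ contributes the row
$\big(\phi(\partial r/\partial x_j)\big)_j$ of Fox derivatives.

The \emph{elementary ideal} $E_k(L)\subset\Lambda$ is generated by the minors of
size $n-k$, with $E_k(L)=\Lambda$ for $k\ge n$. It does not depend on the
presentation~\cite{Fo54}. The \emph{Alexander polynomial} $\Delta_L$ is the
greatest common divisor of $E_1(L)$. Equivalently it is the order of the first
homology of the universal abelian cover of the exterior \cite[Section~16]{Tu01},
which is the definition used in~\cite{CFP}.

\subsection{Crossing changes and the Alexander matrix}

\begin{proposition}\label{prop:row}
If $L$ and $L'$ differ by a crossing change, then $E_k(L)\subset E_{k+1}(L')$ for
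all $k\ge0$.
\end{proposition}

\begin{proof}
Take diagrams which differ at one crossing. Write both Wirtinger presentations
with a generator for each edge of the common projection, so that every crossing
gives two relations. The generators, their images under $\phi$, and the
relations at all the other crossings are the same for the two links.

At the changed crossing let $x,y$ be the incoming edges and $x',y'$ their
continuations. With the strands suitably named, the relations there are
\[
x'=x,\quad y'=xyx^{-1}
\qquad\text{and}\qquad
y'=y,\quad x'=y^{-1}xy,
\]
the first pair for one link and the second for the other. These pairs are
equivalent, respectively, to
\[
x'=x,\quad y'x'=xy
\qquad\text{and}\qquad
y'=y,\quad y'x'=xy.
\]
So $L$ and $L'$ have Alexander matrices $M$ and $M'$, with $n$ columns say, which
differ in only one row.

We may assume that $k+1<n$. Expand a minor of $M$ of size $n-k$ along the
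exceptional row, or along any row if the exceptional one does not occur in it.
The result is a $\Lambda$-linear combination of minors of size $n-k-1$ which
avoid the exceptional row. These are also minors of~$M'$.
\end{proof}

\subsection{The divisibility theorem}

The following statement allows any number of components, and it allows a
component to cross itself.

\begin{theorem}\label{thm:divide}
Suppose that $m-1$ crossing changes turn an $m$-component link $L$ into a split
link $L'$ with components $K_1,\dots,K_m$. Then
$\Delta_{K_1}(t_1)\cdots\Delta_{K_m}(t_m)$ divides~$\Delta_L$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:row} gives $E_1(L)\subset E_m(L')$, so it is enough to show
that the product divides every element of $E_m(L')$.

The group of $K_i$ has a Wirtinger presentation with $n_i$ generators and $n_i-1$
relators, and the group of $L'$ is the free product of these groups. Hence $L'$
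has a block diagonal Alexander matrix with blocks of size $(n_i-1)\times n_i$.
The ideal $E_m(L')$ is generated by the minors which use all the rows. If such a
minor is nonzero, then it takes at least $n_i-1$ columns from the $i$th block
for each $i$, and therefore exactly that many. It is thus a product of one
maximal minor from each block, and the $i$th factor is a multiple of
$\Delta_{K_i}(t_i)$ by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alex}]
Let $J$ and $K$ be the components of $L$. By Theorem~\ref{thm:divide},
$\Delta_J(s)\Delta_K(t)$ divides $\Delta_L(s,t)$. The Torres formula~\cite{To53}
states that, up to units,
\[
\Delta_L(s,1)=\frac{s^{\ell}-1}{s-1}\,\Delta_J(s),\qquad
\Delta_L(1,t)=\frac{t^{\ell}-1}{t-1}\,\Delta_K(t),
\]
where $\ell=\lk(J,K)$. Since $\ell=\pm1$, both fractions are units.
\end{proof}

\subsection{An example of the matrix argument}

Let $L$ be the Hopf link and $L'$ the unlink obtained by changing one of its two
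crossings. The relations common to the two presentations reduce to $y'=y$ and
$x'=y^{-1}xy$, and they present the free group on $x$ and $y$. The last relation
is $x'=x$ for $L$, which makes $x$ and $y$ commute, and it is the redundant
relation $y'=y$ for~$L'$. Thus
\[
E_1(L)=(s-1,t-1),\qquad E_1(L')=0,\qquad E_2(L')=\Lambda.
\]
In particular the shift of index in Proposition~\ref{prop:row} cannot be
removed.

\end{document}
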